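# A Baire category theorem for Menger spaces, and Menger remainders of topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Tokgöz and Zdomskyy asked whether ZFC proves that some topological group has a Menger, non-σ-compact remainder. We show that it does not. More generally, it is consistent that no nonempty compact Hausdorff space is a countable union of Menger subspaces with empty interior. In our model there are no strong P-filters, and every Menger space with a Menger remainder is σ-compact. We also prove in ZFC that a group with a Menger, non-σ-compact remainder exists if and only if a strong P-filter exists. The existence of such a group neither implies nor follows from the existence of P-points.

## 1. Introduction

All spaces are Tychonoff. Filters on $\omega$ are proper and contain the cofinite sets, and $\mathcal P(\omega)$ has the Cantor topology. A space $X$ is *Menger* if for every sequence $(\mathcal U_n)$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ covers $X$. A *remainder* of $X$ is a space $bX\setminus X$, where $bX$ is a compactification of $X$.

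Menger conjectured that his property characterizes σ-compactness of sets of reals. Fremlin and Miller [10] refuted this in ZFC. Bella, Tokgöz and Zdomskyy [4, Question 1.7] asked whether there is a ZFC counterexample among remainders of topological groups.

### Previous results

The following are proved in [4].

- Every Hurewicz remainder of a group is σ-compact.
- Some group has a non-σ-compact remainder that is Menger in all finite powers if and only if there is a Menger ultrafilter. Such ultrafilters are P-points, and they exist if $\mathfrak d=\mathfrak c$, by [6, 8].
- Consistently, every remainder of a group whose *square* is Menger is σ-compact.

Molica Bisci, Repovš and Zdomskyy [14] showed that a Menger remainder of a group can consistently have a non-Menger square. They also proved it consistent that there is no filter $\mathcal F$ with both $\mathcal F$ and its coideal $\mathcal F^+$ Menger. They record the original question as open, even when the group is a filter.

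A filter $\mathcal F$ is a *strong P-filter* if for all compact sets $C_n\subseteq\mathcal F$ there are $0=k_0<k_1<\cdots$ such that $\bigcup_n(x_n\cap[k_n,k_{n+1}))\in\mathcal F$ whenever $x_n\in C_n$ for all $n$. The notion is due to Laflamme [13] for ultrafilters. Krupski [12] proved that $\mathcal F$ is a strong P-filter if and only if $\mathcal F^+$ is Menger. Whether such filters exist in ZFC was left open in [12, 14] and by Bella and Hernández-Gutiérrez [3, Question 4.2]. The latter authors also asked whether their existence is equivalent to that of a Menger ultrafilter [3, Question 4.3].

### New results

Consider the following strengthening of the Baire category theorem.

> **(MB)** In every compact Hausdorff space, a countable union of Menger subspaces with empty interior has empty interior.

**Theorem A.** *If ZFC is consistent, then so is ZFC + (MB) + "$\mathfrak d=\aleph_1$" + "there is a P-point generated by $\aleph_1$ sets".*

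**Theorem B.** *Assume (MB).*

1. *Every Menger remainder of a topological group is σ-compact.*
2. *There are no strong P-filters.*
3. *If a compact space is partitioned into two Menger subspaces, both are σ-compact. Thus every Menger space with a Menger remainder is σ-compact and Čech-complete.*

This answers [4, Question 1.7] and [3, Question 4.2] negatively. A Menger ultrafilter refutes each of the three conclusions, so all three are independent of ZFC.

The next theorem determines exactly when the groups in question exist. No metrizability or commutativity is assumed.

**Theorem C (ZFC).** *The following are equivalent.*

- *(a) Some topological group has a Menger, non-σ-compact remainder.*
- *(b) There is a strong P-filter.*
- *(c) Some space $C_p(X)$ has a Menger, non-σ-compact remainder.*

*Moreover, some group has a non-σ-compact remainder with Menger square if and only if there is a Menger ultrafilter.*

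The implication (b)⇒(c) comes from [3]; the new implication is (a)⇒(b). Together with Theorems A and B, this shows that [4, Question 6.1], on $C_p(X)$, is also independent of ZFC.

**Theorem D.** *Hrušák's principle $\diamondsuit_{\mathfrak d}$ implies that there is a strong P-filter. In particular, in the Silver model there is a group with a Menger, non-σ-compact remainder, although there are no P-points.*

This answers [3, Question 4.3] negatively.

For Theorem A we follow the plan of Shelah's model without P-points [16]: each potential counterexample is destroyed so that no later $\omega^\omega$-bounding forcing can repair it. As in [4], fusion is controlled by the Menger game. The new ingredient is the object that is added. It is a compact family of subsets of $\omega$, indexed by $2^\omega$, whose part over each old closed nowhere dense set lies in an old compact subset of the counterexample. As long as no Cohen reals appear, the whole family must remain inside the counterexample. Its genericity then contradicts the Menger property.

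## 2. Preliminaries

We identify $n$ with $\{0,\dots,n-1\}$ and write $x\subseteq^*y$ if $x\setminus y$ is finite. We use the following standard facts.

**(F1)** The Menger property is preserved by closed subspaces, continuous images, countable unions, and products with compact spaces. Hence, if $Z,Z'$ are compact, $R\subseteq Z\times Z'$ is closed and $X\subseteq Z$ is Menger, then the image $R[X]$ is Menger.

**(F2)** In round $n$ of the *Menger game* on $X$, ONE plays an open cover and TWO chooses a finite subfamily. TWO wins if the chosen sets cover $X$. By Hurewicz's theorem, ONE has no winning strategy if $X$ is Menger [17, Theorem 13]. Also, no continuous image of a Menger space in $\omega^\omega$ is dominating.

**(F3)** Let $Z$ be compact, $Z\setminus B$ Lindelöf, and $C\subseteq B$ compact. Then there is a continuous $\varphi:Z\to[0,1]$ with $C\subseteq\varphi^{-1}(0)\subseteq B$. Indeed, countably many cozero sets missing $C$ cover $Z\setminus B$.

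**(F4)** Whether a remainder is σ-compact, is Menger, or has Menger square does not depend on the compactification [4, §3].

A family of sets is *hereditary* if it is closed under subsets. Call $A\subseteq\mathcal P(\omega)$ an *M-family* if:

- **(M1)** $\emptyset\in A$, and $x\subseteq^*y\in A$ implies $x\in A$;
- **(M2)** no two members of $A$ cover $\omega$;
- **(M3)** $\mathcal P(\omega)\setminus A$ is Menger.

The dual ideal of a strong P-filter is an M-family. The next two lemmas are variants of known characterizations [8, 12, 14].

**Lemma 2.1.** *Let $A$ satisfy (M1). Then (M3) holds if and only if for every sequence of compact hereditary sets $H_n\subseteq A$ there is $f\in\omega^\omega$ such that*
$$\{x:\ x\cap f(n)\in H_n\text{ for all }n\}\subseteq A.\tag{1}$$
*If $f$ satisfies (1), so does every larger function.*

*Proof.* For fixed $n$, the clopen sets $O_{n,m}=\{x:x\cap m\notin H_n\}$ increase with $m$, and their union is $\mathcal P(\omega)\setminus H_n$. This gives the forward implication and the last assertion.

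Conversely, let $\mathcal U_n$ be covers of $\mathcal P(\omega)\setminus A$ by open subsets of $\mathcal P(\omega)$. Let $H_n$ be the hereditary closure of the compact set $\mathcal P(\omega)\setminus\bigcup\mathcal U_n$, and take $f$ as in (1). The sets $O_{n,f(n)}$ cover $\mathcal P(\omega)\setminus A$. By compactness, $O_{n,f(n)}$ is covered by finitely many members of $\mathcal U_n$. ∎

Define a game $\Gamma(A)$ as follows. Put $N_0=0$. In round $n$, ONE plays a compact hereditary $K_n\subseteq A$ and TWO plays an integer $N_{n+1}>N_n$. TWO wins if $A$ contains every $x$ such that $x\cap[N_n,N_{n+1})\in K_n$ for all $n$.

**Lemma 2.2.** *If $A$ is an M-family, ONE has no winning strategy in $\Gamma(A)$.*

*Proof.* Translate the move $K_n$ into the increasing family of clopen sets $\{x:x\cap[N_n,N)\notin K_n\}$, for $N>N_n$. A set $x$ lying in none of them satisfies $x\setminus N_n\in K_n$, so this family covers $\mathcal P(\omega)\setminus A$. Choosing a finite subfamily amounts to choosing $N_{n+1}$. Apply (F2). ∎

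## 3. The principle (MB)

**Proposition 3.1.** *(MB) holds if and only if there is no M-family.*

*Proof.* If $A$ is an M-family, then $A$ and $\{\omega\setminus x:x\in A\}$ are disjoint dense sets with Menger complements. So (MB) fails.

Now assume that there is no M-family.

*Step 1: two dense subsets $B_0,B_1$ of a nonempty compact space $Z$, both with Menger complement, must intersect.*

Suppose they are disjoint. We define nonempty open sets $U_s\subseteq Z$ for $s\in2^{<\omega}$, decreasing along branches. Put $U_\emptyset=Z$. Every nonempty $s$ is uniquely of the form $t^\frown i^n$, where $n\ge1$ and $t$ does not end in $i$. Given $U_t$ and such an $i$, pick a point of $U_t\cap B_i$. By (F3), it has decreasing open neighbourhoods $U_{t^\frown i^n}\subseteq U_t$, $n\geq1$, with $\bigcap_n\overline{U_{t^\frown i^n}}\subseteq B_i$.

Identifying sets with characteristic functions, put $R_x=\bigcap_n\overline{U_{x\restriction n}}$ for $x\subseteq\omega$. Each $R_x$ is nonempty, and $\{(z,x):z\in R_x\}$ is closed. The families
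$$A_0=\{x:R_x\subseteq B_0\},\qquad A_1=\{x:R_{\omega\setminus x}\subseteq B_1\}$$
contain all finite sets and have Menger complements by (F1). Put
$$A=\{x:\ y\in A_0\cap A_1\text{ for all }y\subseteq^*x\}.$$

Then (M1) holds. The complement of $A$ is the union over $n$ of the images of $\mathcal P(\omega)\setminus(A_0\cap A_1)$ under the closed relations $y\subseteq x\cup n$. So (M3) holds. If $x$ and $\omega\setminus x$ both belonged to $A$, we would have $R_x\subseteq B_0\cap B_1=\emptyset$. So (M2) holds, and $A$ is an M-family, a contradiction.

Applying Step 1 in closures of nonempty open sets shows that, in a compact space, a finite union of Menger sets with empty interior has empty interior.

*Step 2: countable unions.*

Let $X_m\subseteq Z$ be Menger with empty interior. By Step 1 we may assume that they increase. Let $V_0\subseteq Z$ be nonempty and open. The topological sum $Y$ of the spaces $X_m\times\{(m,k)\}$, for $m,k\in\omega$, is Menger. We describe a strategy for ONE in the Menger game on $Y$.

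In round $n$, ONE has a nonempty open set $V_n$ and picks $z_n\in V_n\setminus X_n$. Her cover consists of all summands with $m>n$, together with the sets $(X_m\setminus\overline O)\times\{(m,k)\}$, where $m\le n$ and $O$ is an open neighbourhood of $z_n$. After TWO replies, she takes an open $V_{n+1}\ni z_n$ whose closure lies in $V_n$ and in each of the finitely many sets $O$ used by TWO.

Take a play that TWO wins, and take $z\in\bigcap_nV_n$. Suppose $z\in X_m$. The rounds $n<m$ cover only finitely many of the points $(z,m,k)$, $k\in\omega$, and the rounds $n\ge m$ cover none of them. This is impossible. Hence $z\in V_0\setminus\bigcup_mX_m$. ∎

**Proof of Theorem B.** Part (2) follows from Proposition 3.1. Part (1) follows from (2) and Theorem C, which is proved in Section 6.

For (3), let the compact space $Z$ be partitioned into Menger sets $X$ and $Y$. Let $O$ be the open set of points having a closed neighbourhood whose intersection with $X$ is σ-compact. Every σ-compact subset of $O$ has σ-compact intersection with $X$.

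Suppose $F=Z\setminus O$ is nonempty. By (MB) applied to $F$, some point of $F$ has a closed neighbourhood $Q$ in $Z$ such that $Q\cap F$ lies in one of $X,Y$. By (F3), there is a closed $G_\delta$ set $C\supseteq Q\cap F$ lying in the same piece. Now $Q\setminus C$ is a σ-compact subset of $O$, and $X\cap Q\cap C$ is compact. So $X\cap Q$ is σ-compact, contradicting the definition of $F$.

Thus $O=Z$ and $X$ is σ-compact. By symmetry, so is $Y$. ∎

## 4. Destroying an M-family

Fix an M-family $A$. Let $T=2^{<\omega}$ and $T_N=2^{<N}$, and write $2^n$ for the $n$th level of $T$. For $E\subseteq T$ and $z\in2^\omega$, put
$$E[z]=\{n:z\restriction n\in E\}.$$
For $C\subseteq\mathcal P(T)$, put $C|N=\{g\cap T_N:g\in C\}$.

The forcing $\mathbb Q_A$ adds a set $g\subseteq T$. A condition is a pair $p=(C_p,D_p)=(C,D)$. Here $C\subseteq\mathcal P(T)$ is a nonempty compact set of possible values of $g$, and $D\subseteq T$ is a set of *committed* nodes. We require:

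- **(Q0)** If $g\in C$, $n\in\omega$ and $u\subseteq2^n\setminus D$, there is $g'\in C$ with $g'\cap T_n=g\cap T_n$ and $g'\cap(2^n\setminus D)=u$.
- **(Q1)** $(g\cap D)[z]\in A$ for all $g\in C$ and $z\in2^\omega$.
- **(Q2)** There is $a\in A$ such that $\{z:D[z]\subseteq^*a\}$ is dense in $2^\omega$.

Put $q\le p$ if $C_q\subseteq C_p$ and $D_q\supseteq D_p$. The weakest condition is $(\mathcal P(T),\emptyset)$, and $|\mathbb Q_A|\le\mathfrak c$. Let $K_p$ be the hereditary closure of
$$\{(g\cap D_p)[z]:g\in C_p,\ z\in2^\omega\}.$$
It is a compact subset of $A$.

We extend conditions in two basic ways.

*Restricting.* For $\sigma\in C_p|N$, with $N$ understood from the context, let
$$p|\sigma=(\{g\in C_p:g\cap T_N=\sigma\},\ D_p\cup T_N).$$
This is a condition by (M1). For each $N$, the finitely many conditions $p|\sigma$ are predense below $p$: if $q\le p$ and $\sigma\in C_q|N$, then $q|\sigma\le p|\sigma$.

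*Committing.* Let $E\subseteq S\subseteq T\setminus D_p$. Suppose that every $E[z]$ is finite and that $D_p\cup S$ satisfies (Q2). Then
$$(\{g\in C_p:g\cap S=E\},\ D_p\cup S)$$
is a condition. Indeed, applying (Q0) level by level and using compactness, we can keep a member of $C_p$ fixed below any level and prescribe it arbitrarily at all uncommitted nodes from that level on. This gives nonemptiness and (Q0). Condition (Q1) follows from (M1). We call this *committing $S$ with value $E$*.

### Fusion

Write $q\le_Np$ if $q\le p$, $C_q|N=C_p|N$ and $D_q\cap T_N=D_p\cap T_N$.

**Lemma 4.1.** *Given $p$, $N$ and a dense open $\mathcal O\subseteq\mathbb Q_A$, there is $q\le_Np$ such that $q|\sigma\in\mathcal O$ for all $\sigma\in C_q|N$.*

*Proof.* List $C_p|N$ as $\sigma_1,\dots,\sigma_m$. Choose $r_i\le p|\sigma_i$ in $\mathcal O$ with $D_{r_1}\subseteq\dots\subseteq D_{r_m}$. To obtain $r_{i+1}$, first commit in $p|\sigma_{i+1}$ the missing nodes of $D_{r_i}$ with value $\emptyset$, and then extend into $\mathcal O$. By committing further nodes with value $\emptyset$, we may assume that all the $r_i$ have the same committed set $D^*$. Put
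$$q=\Big(\bigcup_iC_{r_i},\ D_p\cup(D^*\setminus T_N)\Big).$$
Condition (Q0) is inherited from $p$ at levels below $N$, and from the $r_i$ at the other levels. Conditions (Q1) and (Q2) hold because $D_q\subseteq D^*$. Finally, $q\le_Np$ and $q|\sigma_i=r_i$. ∎

**Lemma 4.2.** *Given $p$ and dense open sets $\mathcal O_n$, there are $q\le p$ and $N_0<N_1<\cdots$ such that $q|\sigma\in\mathcal O_n$ for all $n$ and all $\sigma\in C_q|N_n$. The forcing $\mathbb Q_A$ is proper and $\omega^\omega$-bounding.*

*Proof.* Enumerate $T$ as $\{s_i:i\in\omega\}$ and put $p_{-1}=p$. We describe a strategy for ONE in $\Gamma(A)$.

In round $n$ she knows $N_n$. She chooses $p_n\le_{N_n}p_{n-1}$ by Lemma 4.1 for $\mathcal O_n$, and a witness $a_n$ to (Q2) for $p_n$. By density, she can choose $z_{n,i}\in2^\omega$ for $i\le n$ so that:

- $z_{n,i}$ extends $s_i$;
- $z_{n,i}\restriction N_n=z_{n-1,i}\restriction N_n$ if $i<n$;
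- $D_{p_n}[z_{n,i}]\subseteq^*a_n$.

Adding a finite set to $a_n$, she arranges that $D_{p_n}[z_{n,i}]\subseteq a_n$ for all $i\le n$. She then plays $K_{p_n}\cup\mathcal P(a_n)$.

By Lemma 2.2, TWO wins some play against this strategy. For this play, put $q=(\bigcap_nC_{p_n},\bigcup_nD_{p_n})$. By construction and compactness,
$$C_q|N_{n+1}=C_{p_n}|N_{n+1},\qquad D_q\cap T_{N_{n+1}}=D_{p_n}\cap T_{N_{n+1}}.$$
Each instance of (Q0) involves only finitely many levels, so $q$ satisfies (Q0).

For $g\in C_q$ and $z\in2^\omega$, we have
$$(g\cap D_q)[z]\cap N_{n+1}=(g\cap D_{p_n})[z]\cap N_{n+1}\in K_{p_n}$$
for all $n$. Since TWO wins, (Q1) follows.

For the same reason, $a=\bigcup_n(a_n\cap[N_n,N_{n+1}))$ belongs to $A$. The point $z_i=\lim_nz_{n,i}$ extends $s_i$. For $n\ge i$ it agrees with $z_{n,i}$ below $N_{n+1}$, so
$$D_q[z_i]\cap N_{n+1}=D_{p_n}[z_{n,i}]\cap N_{n+1}\subseteq a_n.$$
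Hence $D_q[z_i]\setminus N_i\subseteq a$. The points $z_i$ are dense, which proves (Q2).

Thus $q$ is a condition, and $q|\sigma\le p_n|\sigma\in\mathcal O_n$ for $\sigma\in C_q|N_n$. In particular, the finite set $\{p_n|\sigma:\sigma\in C_{p_n}|N_n\}\subseteq\mathcal O_n$ is predense below $q$. Taking for $\mathcal O_n$ the conditions deciding $\dot f(n)$ shows that $\mathbb Q_A$ is $\omega^\omega$-bounding.

For properness, let $M$ be a countable elementary submodel of a large $H(\theta)$ containing $A$ and $p$. Let the $\mathcal O_n$ list the dense open sets in $M$. ONE can choose every $p_n$ in $M$. The finite predense sets above then lie in $M$, so $q$ is $M$-generic. ∎

### The destruction is permanent

For a compact set $K$ coded in an inner model of $W$, let $K^W$ be its reinterpretation in $W$.

**Lemma 4.3.** *Let $A$ be an M-family in $V$, and let $G$ be $\mathbb Q_A$-generic over $V$. Let $W$ be a generic extension of $V[G]$ in which $\omega^\omega\cap V$ is dominating. Then in $W$ there is no M-family $A'$ such that $K^W\subseteq A'$ for every compact $K\subseteq A$ of $V$.*

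*Proof.* Suppose $A'$ is such a family. Note that $A\subseteq A'$. By compactness, choose $g\in\bigcap_{p\in G}C_p^W$.

*We first show that $g[z]\in A'$ for every $z\in2^\omega\cap W$.* There is a closed nowhere dense $L\subseteq2^\omega$ in $V$ with $z\in L^W$. If $z$ is eventually zero, take $L=\{z\}$. Otherwise there is $h\in V$ such that $z$ takes the value 1 in every interval $[n,h(n))$, and we let $L$ be the set of all sequences with this property.

In $V$, let $S$ be the tree of initial segments of members of $L$. For any condition $p$, the set $D_p\cup S$ satisfies (Q2), because $L$ is nowhere dense and $S[y]$ is finite for $y\notin L$. So we can commit $S\setminus D_p$ with value $\emptyset$. By genericity, some $q\in G$ has $S\subseteq D_q$. By absoluteness,
$$g[z]=(g\cap D_q)[z]\in K_q^W\subseteq A'.$$

It follows that, in $W$, the sets
$$H_n=\{x:\ x\setminus n\subseteq g[z]\text{ for some }z\in2^\omega\}$$
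are compact hereditary subsets of $A'$. By Lemma 2.1 and domination, there is an increasing $f\in V$ such that
$$\big(\forall n\ \exists z\ \ x\cap[n,f(n))\subseteq g[z]\big)\ \Longrightarrow\ x\in A'.\tag{2}$$

*We now refute (2) by a density argument in $V$.* Let $p$ be any condition, and let $a$ witness (Q2) for $p$. Choose points $z_k$ extending $0^k{}^\frown1$ and strictly increasing integers $m_k>k$ such that $D_p[z_k]\setminus m_k\subseteq a$. Put $b=\omega\setminus(a\cup m_0)$ and
$$E=\{z_k\restriction j:\ k\in\omega,\ j\in b\cap[m_k,f(m_{k+1}))\}.$$
Then $E\cap D_p=\emptyset$. The finitely many nodes contributed by $k$ all extend $0^k{}^\frown1$, so every branch meets $E$ in a finite set. We may therefore commit $E$ with value $E$.

By genericity, $G$ contains a condition obtained in this way. For the corresponding objects, $E\subseteq g$. If $m_k\le n<m_{k+1}$, or if $k=0$ and $n<m_0$, then
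$$b\cap[n,f(n))\subseteq b\cap[m_k,f(m_{k+1}))\subseteq g[z_k].$$
By (2), $b\in A'$. But also $\omega\setminus b=a\cup m_0\in A'$, contradicting (M2). ∎

### Preserving rapid P-points

The next lemma is needed only for the P-point in Theorem A. An ultrafilter $\mathcal U$ is *rapid* if for every $f\in\omega^\omega$ some $u\in\mathcal U$ satisfies $|u\cap f(n)|\le n$ for all $n$.

**Lemma 4.4.** *Every rapid P-point $\mathcal U$ generates a rapid P-point after forcing with $\mathbb Q_A$.*

*Proof.* Since $\mathbb Q_A$ is proper and $\omega^\omega$-bounding, it suffices to show that $\mathcal U$ generates an ultrafilter. Let $\dot y$ name a subset of $\omega$. Below a given condition, take $q$ from Lemma 4.2, where $\mathcal O_n$ consists of the conditions deciding $\dot y\cap n$.

For $g\in C_q$, the decreasing conditions $q|(g\cap T_{N_n})$ determine a set $y(g)\subseteq\omega$, continuously in $g$. If $r\le q$ and $u\subseteq y(g)$ for all $g\in C_r$, then $r\Vdash u\subseteq\dot y$.

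One of $\{g:y(g)\in\mathcal U\}$ and its complement is somewhere dense in $C_q$. Restricting $q$, and replacing $\dot y$ by its complement if necessary, we may assume that the first set is dense. For each $N$ and $\sigma\in C_q|N$, choose $g_{N,\sigma}\in C_q$ with $g_{N,\sigma}\cap T_N=\sigma$ and $y(g_{N,\sigma})\in\mathcal U$. Let $v\in\mathcal U$ be almost contained in all the sets $y(g_{N,\sigma})$. Choose $0=l_0<l_1<\cdots$ such that:

- $v\setminus l_{j+1}\subseteq y(g_{l_j,\sigma})$ for all $\sigma\in C_q|l_j$;
- $y(g)\cap l_j$ depends only on $g\cap T_{l_{j+1}}$.

Shrinking $v$, we may assume that $v\subseteq\bigcup_{j\in J}[l_{j+1},l_{j+2})$, where $J$ is a residue class modulo 3. Call the pairwise disjoint intervals $[l_j,l_{j+3})$, $j\in J$, *blocks*.

Let $a$ witness (Q2) for $q$. Let $H_n$ consist of the sets covered by one member of $K_q\cup\{a\}$ together with at most $n$ blocks. This is a compact hereditary subset of $A$. Take $f$ from Lemma 2.1, enlarged so that each $f(n)$ is the left endpoint of a block. By rapidity, choose $u\subseteq v$ in $\mathcal U$ with $|u\cap f(n)|\le n$ for all $n$. Let $e$ be the union of the blocks meeting $u$. Then $e\cap f(n)$ is a union of at most $n$ blocks, so
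$$x\cup e\in A\quad\text{for all }x\in K_q\cup\{a\}.\tag{3}$$

Put $D_r=D_q\cup\{t\in T:|t|\in e\}$. Let $C_r$ be the closed set of all $g\in C_q$ with the following property: for each block $[l_j,l_{j+3})\subseteq e$, the set $g$ agrees on $T_{l_{j+3}}$ with $g_{l_j,\,g\cap T_{l_j}}$.

These requirements can be met one block at a time, without changing anything below the current block. By compactness, $C_r$ is nonempty and (Q0) persists at every level outside $e$. At levels in $e$ it is trivial. Conditions (Q1) and (Q2) follow from (3). So $r\le q$ is a condition.

For $g\in C_r$ and a block $[l_j,l_{j+3})\subseteq e$, the choice of the $l_j$ gives $y(g)\supseteq v\cap[l_{j+1},l_{j+2})$. Hence $r\Vdash u\subseteq\dot y$. ∎

## 5. Proof of Theorem A

Start with a model $V$ of GCH and $\diamondsuit(S)$, where $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. For example, take $V=L$.

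We build a countable support iteration $(\mathbb P_\alpha)_{\alpha\le\omega_2}$ of proper $\omega^\omega$-bounding posets of size at most $\aleph_1$. Write $V[G_\alpha]$ for the intermediate models and $W$ for the final one. We use the following standard facts about such iterations [2, 16].

- $\mathbb P_{\omega_2}$ is proper, $\omega^\omega$-bounding and $\aleph_2$-c.c.
- For $\alpha<\omega_2$, $\mathbb P_\alpha$ has a dense subset of size at most $\aleph_1$ and forces CH.
- No new reals appear at stages of uncountable cofinality.
- If a P-point of $V$ generates a P-point at all stages before a limit stage, it also does so at that stage [5].

**The iteration.** Once $\mathbb P_\beta$ is defined, list a dense subset of it as $\{p_i:i\in\{\beta\}\times\omega_1\}$. Also fix $\mathbb P_\beta$-names $\{\dot x_i:i\in\{\beta\}\times\omega_1\}$ forced to list all subsets of $\omega$ in $V[G_\beta]$.

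By $\diamondsuit(S)$, fix in advance sets $X_\alpha\subseteq(\alpha\times\omega_1)^2$ such that every $X\subseteq(\omega_2\times\omega_1)^2$ satisfies $X\cap(\alpha\times\omega_1)^2=X_\alpha$ for stationarily many $\alpha\in S$. At stage $\alpha\in S$, consider
$$A_\alpha=\{\dot x_i^{G_\alpha}:\ (i,j)\in X_\alpha\text{ and }p_j\in G_\alpha\text{ for some }j\}.$$
If $A_\alpha$ is an M-family in $V[G_\alpha]$, force with $\mathbb Q_{A_\alpha}$. At all other stages use the trivial forcing.

In $W$ we have $\mathfrak d=\aleph_1$. By CH there is a rapid P-point in $V$, and it has size $\aleph_1$. By Lemma 4.4 and the facts above, it generates a rapid P-point at every stage, including the last.

**There is no M-family in $W$.** Suppose $A'$ is one, with name $\dot A'$. In $W$, choose the following witnesses.

1. For each code of a compact $K\not\subseteq A'$, a point of $K\setminus A'$.
2. For each code of a sequence of compact hereditary subsets of $A'$, a function as in Lemma 2.1.

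Each intermediate model has only $\aleph_1$ reals. So there is a club of $\alpha<\omega_2$ such that the witnesses for all codes appearing before stage $\alpha$ lie in $V[G_\alpha]$. By the $\aleph_2$-c.c., it contains a club from $V$.

In $V$, let $X=\{(i,j):p_j\Vdash_{\mathbb P_{\omega_2}}\dot x_i\in\dot A'\}$. Again by the $\aleph_2$-c.c., club many $\alpha$ have the following property: for each $i\in\alpha\times\omega_1$, some maximal antichain deciding "$\dot x_i\in\dot A'$" consists of conditions $p_j$ with $j\in\alpha\times\omega_1$.

Take $\alpha\in S$ in both clubs with $X_\alpha=X\cap(\alpha\times\omega_1)^2$. Then $A_\alpha=A'\cap V[G_\alpha]$, and every real of $V[G_\alpha]$ appears before stage $\alpha$.

By the witnesses of the first kind, every compact $K\subseteq A_\alpha$ of $V[G_\alpha]$ satisfies $K^W\subseteq A'$. By the witnesses of the second kind and Lemma 2.1, $A_\alpha$ therefore satisfies (M3) in $V[G_\alpha]$. It inherits (M1) and (M2) from $A'$. So we forced with $\mathbb Q_{A_\alpha}$ at stage $\alpha$. This contradicts Lemma 4.3, applied over $V[G_\alpha]$.

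By Proposition 3.1, (MB) holds in $W$. ∎

## 6. From groups to filters

**Proposition 6.1.** *Let $G$ be a topological group with a Lindelöf, non-σ-compact remainder. Then there are a compactification $Z$ of $G$, a proper ideal $I$ on $\omega$ containing the finite sets, and closed sets $R_k\subseteq Z\times\mathcal P(\omega)$ such that*
$$\mathcal P(\omega)\setminus I=\bigcup_kR_k[Z\setminus G].$$

*Proof.* We use the same structure theory as [4, §§2–3]. By the Henriksen–Isbell theorem, $G$ has a nonempty compact subset of countable character. By [1, §4.3], $G$ is then a dense subgroup of a Čech-complete group $H$, and there is a compact subgroup $N\subseteq G$ such that the left coset space $H/N$ is metrizable. The quotient map $H\to H/N$ is perfect [1, Theorem 1.5.7]. So $H/N$ is Čech-complete and has a complete metric $d$. Put $\rho(h,h')=d(hN,h'N)$.

Since $G$ is not Čech-complete, we can fix $c\in H\setminus G$. We shall write $c$, modulo $N$, as an infinite product of elements of $G$, and define $I$ from its subproducts. To handle noncommutativity, we also allow certain conjugates of the factors.

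*Words.* In the free group on $\xi_0,\xi_1,\dots$, define finite sets by
$$W^0_n=\{1,\xi_n\},\qquad P^k_n=W^k_0W^k_1\cdots W^k_n,\qquad W^{k+1}_n=\{uwu^{-1}:u\in P^k_{n-1},\ w\in W^k_n\},$$
where $P^k_{-1}=\{1\}$. All these sets contain 1, the sets $W^k_n$ increase with $k$, and the sets $P^k_n$ increase with both indices. A word in $W^k_n$ involves only $\xi_0,\dots,\xi_n$, and it becomes trivial when $\xi_n$ is replaced by 1.

*The factors.* We choose $a_n\in G$ recursively, putting $c_0=c$ and $c_{n+1}=a_n^{-1}c_n$. Let $\theta_n$ be the homomorphism into $H$ that sends $\xi_j$ to $a_j$ for $j<n$, sends $\xi_n$ to $c_n$, and sends the other generators to the identity. As $a_n$ tends to $c_n$, the value $\theta_{n+1}(w)$ tends to $\theta_n(w)$ for every word $w$. Since $G$ is dense, we can choose $a_n\in G$ with
$$\rho(\theta_{n+1}(w),\theta_n(w))<2^{-n}\quad\text{for all }w\in P^n_{n+1}.\tag{4}$$
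Let $\theta$ be the homomorphism sending every $\xi_j$ to $a_j$.

*Infinite products.* Let $\Sigma_k=\prod_jW^k_j$, a compact space. For $\mathbf w=(w_j)\in\Sigma_k$, put $v_n=w_0\cdots w_n$. We have $\theta_n(v_{n+1})=\theta_n(v_n)$ and $\theta_{n+1}(v_n)=\theta(v_n)$. So for $n\ge k$, (4) gives
$$\rho(\theta_{n+1}(v_{n+1}),\theta_n(v_n))<2^{-n},\qquad\rho(\theta(v_n),\theta_n(v_n))<2^{-n}.$$
Therefore
$$\pi_k(\mathbf w)=\lim_n\theta_n(v_n)N=\lim_n\theta(v_n)N$$
exists uniformly in $\mathbf w$ and defines a continuous map $\pi_k:\Sigma_k\to H/N$.

*The ideal.* Write $\operatorname{supp}\mathbf w=\{j:w_j\ne1\}$ and put
$$I=\{x\subseteq\omega:\ \pi_k(\mathbf w)\in G/N\text{ for all }k\text{ and all }\mathbf w\in\Sigma_k\text{ with }\operatorname{supp}\mathbf w\subseteq x\}.$$
This family is hereditary and contains the finite sets. It omits $\omega$: since $\theta_n(\xi_0\cdots\xi_n)=c$ for all $n$, we have $\pi_0((\xi_j)_j)=cN\notin G/N$.

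To show closure under unions, let $x,y\in I$ be disjoint, and let $\mathbf w\in\Sigma_k$ have support in $x\cup y$. Put $w''_j=w_j$ for $j\in y$, and $w''_j=1$ otherwise. Let $v''_j=w''_0\cdots w''_j$, with $v''_{-1}=1$. Put
$$w'_j=v''_{j-1}\,w_j\,(v''_{j-1})^{-1}\ \text{ for }j\in x,\qquad w'_j=1\ \text{ otherwise}.$$
Then $\mathbf w'\in\Sigma_{k+1}$ has support in $x$, and $\mathbf w''\in\Sigma_k$ has support in $y$. By induction on $n$, the partial products satisfy $v_n=v'_nv''_n$.

The sequences $\theta(v'_n)N$ and $\theta(v''_n)N$ converge to points of $G/N$. Since the quotient map is perfect, $\theta(v'_n)$ and $\theta(v''_n)$ have limits $g',g''\in H$ along a fixed free ultrafilter. As $N\subseteq G$, both limits lie in $G$. Hence $\pi_k(\mathbf w)=g'g''N\in G/N$. So $x\cup y\in I$.

Finally, put $Z=\beta H$ and
$$R_k=\{(h,x)\in H\times\mathcal P(\omega):\ hN=\pi_k(\mathbf w)\text{ for some }\mathbf w\in\Sigma_k\text{ with }\operatorname{supp}\mathbf w\subseteq x\}.$$
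The preimage of $\pi_k[\Sigma_k]$ in $H$ is compact, so $R_k$ is compact. The required equality follows from the definition of $I$. ∎

**Proof of Theorem C.** Assume (a). By Proposition 6.1, (F1) and (F4), the coideal $I^+=\mathcal P(\omega)\setminus I$ is Menger. So the dual filter of $I$ is a strong P-filter, and (b) holds.

Assume (b), and let $X$ be the countable space whose one non-isolated point has its neighbourhoods given by the filter. By [3, Theorem 3.2], $C_p(X)$ has a Menger remainder. This remainder is not σ-compact, because $C_p(X)$ is Čech-complete only for countable discrete $X$. So (c) holds. The implication (c)⇒(a) is trivial.

For the last assertion, a Menger ultrafilter yields the required group by [4, Theorem 1.4 and Corollary 1.5]. Conversely, suppose $(Z\setminus G)^2$ is Menger. Applying (F1) to the relations $R_k\times R_l$ shows that $(I^+)^2$ is Menger. We finish with an argument from [4, Lemma 3.1].

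The set $B=\{x:x\in I^+,\ \omega\setminus x\in I^+\}$ is homeomorphic to a closed subset of $(I^+)^2$, so it is Menger. For $x\in B$, let $e_x$ enumerate the infinitely many $m\geq1$ such that exactly one of $m-1,m$ lies in $x$. The map $x\mapsto e_x$ is continuous. By (F2), there are $0=k_0<k_1<\cdots$ such that no $e_x$ dominates $(k_n)$. Hence no member of $B$ is a union of intervals $[k_n,k_{n+1})$. It follows that
$$\Big\{y\subseteq\omega:\ \bigcup_{n\in y}[k_n,k_{n+1})\in I^+\Big\}$$
is an ultrafilter. It is homeomorphic to a closed subset of $I^+$, so it is Menger. ∎

## 7. Strong P-filters without P-points

The principle $\diamondsuit_{\mathfrak d}$ [11] says that there are functions $d_\gamma:\gamma\to\omega$, for $\gamma<\omega_1$, such that every $f:\omega_1\to\omega$ satisfies $f\restriction\gamma\le^*d_\gamma$ for some infinite $\gamma$. Here $\le^*$ allows finitely many exceptions. The principle implies $\mathfrak d=\aleph_1$.

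**Proof of Theorem D.** Fix a family $\{h_\beta:\beta<\omega_1\}$ that is cofinal in $\omega^\omega$ under pointwise domination.

Identify $\omega_1\times\omega\times\omega$ with $\omega_1$ so that $\delta\times\omega\times\omega$ corresponds to $\omega\cdot\delta$. For $\delta\geq1$, let $e_\delta$ almost dominate the restrictions to $\omega\cdot\delta$ of all the functions $d_{\omega\cdot\delta+m}$, $m\in\omega$. Then:

> $(*)$ For every $f:\omega_1\times\omega\times\omega\to\omega$ there is $\delta\ge1$ with $f\restriction(\delta\times\omega\times\omega)\le^*e_\delta$.

As in [13, 14], we generate an ideal from compact pieces, while keeping certain sets out of it. Write $C\vee C'=\{x\cup x':x\in C,\ x'\in C'\}$. We construct increasing sequences $(\mathcal C_\alpha)$ and $(L_\alpha)$, for $\alpha<\omega_1$, such that:

- $\mathcal C_\alpha=\{C_{\alpha,i}:i\in\omega\}$ is a family of nonempty compact hereditary subsets of $\mathcal P(\omega)$, closed under $\vee$;
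- $L_\alpha\subseteq\mathcal P(\omega)$ is σ-compact and disjoint from the ideal $\bigcup\mathcal C_\alpha$.

Start with $\mathcal C_0=\{[\omega]^{\le n}:n\in\omega\}$ and $L_0=\{\omega\}$.

At stage $\delta\ge1$, let $\mathcal C=\bigcup_{\alpha<\delta}\mathcal C_\alpha$ and $J=\bigcup\mathcal C$. Choose an increasing sequence $B_n=C_{\alpha_n,i_n}$, with $\alpha_n<\delta$, that is cofinal in $\mathcal C$ under inclusion.

First choose $k_0<k_1<\cdots$ with $k_{n+1}\ge e_\delta(\alpha_n,i_n,k_n)$, and put
$$L_\delta=\bigcup_{\alpha<\delta}L_\alpha\ \cup\ \{x:\ x\cap[k_n,k_{n+1})\notin B_n\text{ for all but finitely many }n\}.$$
This set is σ-compact and disjoint from $J$. Write it as an increasing union of compact sets $F_n$.

Next choose $0=m_0<m_1<\cdots$ so that, for $x\in F_n$, the set $x\cap[m_n,m_{n+1})$ is not a union of $n$ members of $B_n$. This is possible by compactness of $F_n$: such unions form a compact hereditary subset of $J$, whereas $x\setminus m_n\notin J$. Put
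$$\Delta_\delta=\{x:\ x\cap[m_n,m_{n+1})\in B_n\text{ for all }n\}.$$
For $\alpha,\beta<\delta$, also put
$$E_{\alpha,\beta}=\Big\{x:\ x\in\bigcup_{i\le h_\beta(n)}C_{\alpha,i}\text{ for every }n\in x\Big\}.$$
These sets are compact and hereditary, and $E_{\alpha,\beta}\subseteq J$. Obtain $\mathcal C_\delta$ by adding them to $\mathcal C$ and closing under $\vee$.

Every $x\in\bigcup\mathcal C_\delta$ is the union of a member of $J$ and finitely many members of $\Delta_\delta$. So for all large $n$, the set $x\cap[m_n,m_{n+1})$ is a union of $n$ members of $B_n$. Hence $x\notin L_\delta$, and the recursion continues.

The union $I$ of all the sets $C_{\alpha,i}$ is a proper ideal. It contains the finite sets and is disjoint from every $L_\delta$. Call a set *small* if it is contained in some $C_{\alpha,i}$. Finite unions of small sets are small.

**Claim 1.** *Let $K$ be compact and let $K'\subseteq K$ be small. If every compact subset of $K\setminus K'$ is small, then $K$ is small.*

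Take $C\in\mathcal C_\alpha$ containing $K'$. The compact sets $K_n=\{x\in K:x\cap(n+1)\notin C\}$ miss $K'$, so they are small. After enlarging $\alpha$, we can choose $\beta$ such that each $K_n$ lies in some $C_{\alpha,i}$ with $i\le h_\beta(n)$.

Given $x\in K\setminus C$, let $n$ be least with $x\in K_n$. Then $x\cap n\in C$. Also $x\in K_m$ for all $m\ge n$, so $x\setminus n\in E_{\alpha,\beta}$. Thus $K\subseteq C\vee E_{\alpha,\beta}$, which proves the claim.

**Claim 2.** *Every compact $K\subseteq I$ is small.*

Suppose not. Obtain $K'$ by removing from $K$ all clopen sets $O$ for which $K\cap O$ is small. Compact subsets of $K\setminus K'$ are small, so $K'\ne\emptyset$. By Claim 1, no nonempty relatively open subset of $K'$ is small.

Consequently, for each $(\alpha,i,k)$ and each $s\in\{x\cap k:x\in K'\}$, there is $x\in K'$ with $x\cap k=s$ and $x\setminus k\notin C_{\alpha,i}$. Choose $f(\alpha,i,k)$ so large that, for each of these finitely many $s$, some such $x$ satisfies
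$$x\cap[k,f(\alpha,i,k))\notin C_{\alpha,i}.$$

Take $\delta$ from $(*)$, and consider the objects chosen at stage $\delta$. The triples $(\alpha_n,i_n,k_n)$ are distinct, so $k_{n+1}\ge f(\alpha_n,i_n,k_n)$ for all large $n$. Extending initial segments one interval at a time, we obtain $x\in K'$ with $x\cap[k_n,k_{n+1})\notin B_n$ for all large $n$. Then $x\in I\cap L_\delta$, a contradiction. This proves the claim.

Now let $H_n\subseteq I$ be compact and hereditary. By Claim 2, there are a stage $\delta$ and a strictly increasing sequence $j(n)$ such that $H_n\subseteq B_{j(n)}$ at that stage. Put $f(n)=m_{j(n+1)}$, and suppose that $x\cap f(n)\in H_n$ for all $n$. Then $x\cap[m_j,m_{j+1})\in B_j$ whenever $j(n)\le j<j(n+1)$. So $x\setminus m_{j(0)}\in\Delta_\delta$, and $x\in I$. By Lemma 2.1, $\mathcal P(\omega)\setminus I$ is Menger. Hence the dual filter of $I$ is a strong P-filter.

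Finally, the Silver model is obtained from a model of CH by a countable support iteration of Silver forcing of length $\omega_2$. It satisfies $\mathfrak d=\aleph_1$. By [15, Theorem 6.6] it therefore satisfies the parametrized principle $\diamondsuit(\mathfrak d)$, which implies $\diamondsuit_{\mathfrak d}$ [15]. By the theorem of Chodounský and Guzmán [7], it has no P-points. Theorem C supplies the group. ∎

**Remark.** Gartside, Medini and Zdomskyy [9] proved that a separable metrizable space has a Menger remainder if and only if its hyperspace of compact sets is hereditarily Baire; see also [12]. So Theorem C shows that the following statement holds exactly when there are no strong P-filters: *a separable metrizable group is Polish if and only if its hyperspace of compact sets is hereditarily Baire.* In particular, this statement is independent of ZFC.
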